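# Spatial CLT for supercritical superprocesses with an arbitrary reversible motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the supercritical superprocess corresponding to the equation $u_t=Lu+\alpha u-\beta(x)u^2$, where $L$ generates a reversible ergodic motion. We prove a central limit theorem which needs no rate of mixing and no assumption on the type of the spectrum of $L$. The mass of a test function splits into a memory term, given by martingale limits, and a noise term. Divided by the square root of its bracket, the noise is asymptotically normal for every $\alpha>0$. The theorem covers the symmetric superdiffusions with non-homogeneous branching in the law of large numbers of Engländer and Winter.

We also find the exponential order of the fluctuations. Under a spectral gap we identify the normalization at the critical growth rate and at almost every other one. Absolutely continuous spectrum produces a regime with no counterpart for the Ornstein-Uhlenbeck process, in which the noise has order $\sqrt{|X_t|\log t}$.

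## 1. Introduction

### 1.1. Model

Let $\{P_t\}_{t\ge0}$ be the semigroup of a conservative Hunt process on a locally compact separable metric space $E$, and suppose that it preserves bounded continuous functions. We assume that the process is reversible with respect to a probability measure $\varphi$. Thus $P_t=e^{-tA}$ on $L^2(\varphi)$, where $A=-L\ge0$ is self-adjoint. We write $\varphi(f)=\int f\,d\varphi$ and $\tilde f=f-\varphi(f)$, and make two assumptions.

**(A1)** $P_tf\to\varphi(f)$ in $L^2(\varphi)$ for each $f\in L^2(\varphi)$.

**(A2)** $P_1(x,dy)=p(x,y)\varphi(dy)$, where $p$ is bounded on $K\times E$ for each compact $K$, and $x\mapsto p(x,\cdot)$ is continuous into $L^2(\varphi)$.

The first is ergodicity, with no rate. The second is local regularity. Both hold for reversible positive recurrent elliptic diffusions (see the Appendix).

Let $\alpha>0$, let $\beta:E\to(0,\infty)$ be bounded and continuous, and put $T_t=e^{\alpha t}P_t$. The superprocess $\{X_t\}_{t\geq0}$ started from $\nu$ is the measure-valued Markov process determined by
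$$
-\log \mathbb E\, e^{-\langle X_t,f\rangle}=\langle\nu,u_t\rangle,\qquad u_t=T_tf-\int_0^tT_{t-s}[\beta u_s^2]\,ds ,
$$
for bounded $f\ge 0$. We take $\nu\ne0$ finite with $\nu P_1\le C\varphi$. By (A2), every compactly supported $\nu\neq0$ is allowed.

A space-dependent growth rate fits into this model. Consider the superdiffusion for $u_t=L_0u+a(x)u-b(x)u^2$ on a domain of $\mathbb R^d$, under the hypotheses of [7]. There the principal eigenvalue $\lambda_c$ of $L_0+a$ is positive, $L_0+a-\lambda_c$ is product-critical with ground state $\phi$, and $b\phi$ is bounded. Multiplying the process by $\phi$ gives the superprocess with
$$
L=\phi^{-1}(L_0+a-\lambda_c)\phi,\qquad \alpha=\lambda_c,\qquad \beta=b\phi
$$
(see [7, Section 2 and Appendix B]). Its motion is positive recurrent, and it is reversible when $L_0$ is symmetric. Our results therefore apply to all symmetric superdiffusions of [7] started from compactly supported measures.

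### 1.2. Results

The law of large numbers states that $e^{-\alpha t}\langle X_t,f\rangle\to\varphi(f)V_\infty$, where $V_\infty=\lim e^{-\alpha t}|X_t|$ and $|X_t|$ is the total mass. For the Ornstein-Uhlenbeck motion, Miłoś [13] found three regimes for the fluctuations $\langle X_t,\tilde f\rangle$. He named general diffusions and non-homogeneous branching rates as the most important extensions. We treat both, for reversible motions.

The main result is Theorem 3. It gives a decomposition
$$
\langle X_t,f\rangle=\mathcal H_t(f)+N_t(f).
$$
The memory term $\mathcal H_t(f)$ is the value of one random linear functional, built from martingale limits, at a deterministic function of $t$ and $f$. The noise $N_t(f)$ is asymptotically Gaussian, whatever the spectrum of $A$ is. Let $\gamma\ge0$ be the spectral gap of $A$. For constant $\beta$ the picture is as follows.

- **Slow growth, $\alpha<2\gamma$.** The memory term of $\tilde f$ vanishes and the normalization is $\sqrt{|X_t|}$.
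- **Critical growth, $\alpha=2\gamma$.** The fluctuations are still Gaussian. The normalization is $\sqrt{|X_t|v_f(t)}$, with $v_f$ given by the spectral measure of $f$ (Theorem 4). The familiar factor $v_f(t)\asymp t$ requires $\gamma$ to be an eigenvalue, and $v_f$ may even be bounded.
- **Fast growth, $\alpha>2\gamma$.** Some fluctuations are exponentially larger than $\sqrt{|X_t|}$, and Theorem 6 gives their exponent. The Gaussian noise lies beneath the memory term. If $\gamma>0$ and the spectral measure has a positive density at $\alpha/2$, the noise has order $\sqrt{|X_t|\log t}$ (Corollary 5). Unlike the critical regime, this can happen on whole intervals of growth rates.

### 1.3. Comments

The three regimes go back to Kesten and Stigum [10]. For Ornstein-Uhlenbeck systems they were obtained in [1, 13]. The closest earlier theorem is that of Ren, Song and Zhang [15], who subtract the martingale limits of finitely many eigenfunctions and obtain a Gaussian remainder. Their semigroup is of trace class, so the spectrum is discrete. An expansion of the same type for Crump-Mode-Jagers processes is given in [9].

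More recent work weakens compactness in several ways:

- Dean and Horton [5] assume a finite spectral expansion with a uniform remainder.
- Yang [16] assumes uniform ergodicity and, in the critical and fast regimes, convergence of the rescaled semigroup to an eigenfunction.
- Cloez and Zalduendo [4] assume geometric ergodicity and do not cover fast growth.

These papers allow features which we do not, such as jumps, non-local branching or non-symmetric motion. To our knowledge, no earlier CLT allows arbitrary spectrum below and at $\alpha/2$.

The difficulty is that the noise is a stochastic integral whose integrand may escape to regions where the process is sparse. In general we then have no law of large numbers for its bracket. We show instead that the integral is Gaussian *conditionally on its bracket*. This holds for uniformly small integrands (Lemma 12). Large values of the integrand can be removed because the population grows exponentially, while reversibility makes the integrand change slowly (Section 5).

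We use the martingale measure, as in [16]. Truncation at the level of the population size is an idea of Asmussen and Hering [2], and the Chebyshev expansion in Section 6 is due to Carne [3].

Section 2 fixes the notation and Section 3 states the results. The proofs occupy Sections 4-7 and the Appendix.

## 2. Preliminaries and notation

We write $\|\cdot\|_p$ for the norm of $L^p=L^p(\varphi)$ and $(\cdot,\cdot)$ for the scalar product of $L^2$. The spectral measure of $f\in L^2$ is defined by $(f,m(A)f)=\int m\,d\rho_f$, and $\gamma_f=\min\operatorname{supp}\rho_f$. Let $\mathcal C$ be the space of functions $f_0+c_0$, where $f_0$ is bounded, Borel and compactly supported and $c_0$ is a constant. Test functions are assumed nonzero in $L^2$.

The notation $x\lesssim y$ means $x\le Cy$, with $C$ independent of times and truncation parameters. The filtration of $X$ is $\{\mathcal F_s\}$. Since $\nu P_s\le C\varphi$ for $s\ge1$,
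$$
\mathbb E\langle X_s,|h|\rangle\lesssim e^{\alpha s}\|h\|_1,\qquad s\ge1. \tag{2.1}
$$

We use the standard stochastic integral representation [14, Section II.5].

**Fact 1.** *There is a continuous orthogonal martingale measure $M$ such that the integral $\int y_s\,dM_s:=\iint y_s(x)M(ds,dx)$ has quadratic variation $\int\langle X_s,2\beta y_s^2\rangle ds$, and for bounded Borel $g$ and $0\le r\le t$,*
$$
\langle X_t,g\rangle=\langle X_r,T_{t-r}g\rangle+\int_r^tT_{t-s}g\,dM_s. \tag{2.2}
$$

For a deterministic integrand $y$ we put
$$
I(y)=\int_1^\infty y_s\,dM_s,\qquad [y]=\int_1^\infty\langle X_s,2\beta y_s^2\rangle ds,\qquad \|y\|_*^2=\int_1^\infty e^{\alpha s}\|y_s\|_2^2\,ds .
$$
By (2.1),
$$
\mathbb E I(y)^2=\mathbb E[y]\lesssim\|y\|_*^2. \tag{2.3}
$$
By approximation, (2.2) extends to $g\in L^2$ when $r\ge1$.

Call $g\in L^2$ *slow* if $\rho_g$ is carried by $[0,a]$ for some $a<\alpha/2$. For such $g$, the function $T_sg=e^{s(\alpha-A)}g$ is defined for all real $s$.

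**Fact 2.** *For slow $g$, the martingale $H_s(g)=\langle X_s,T_{-s}g\rangle$, $s\geq 1$, converges in $L^1$ to a limit $H_\infty(g)$, and*
$$
H_\infty(g)-H_t(g)=\int_t^\infty T_{-s}g\,dM_s,\qquad t\geq 1 .
$$

*Proof.* Apply (2.2) and (2.3), noting that $e^{\alpha s}\|T_{-s}g\|_2^2\le e^{-(\alpha-2a)s}\|g\|_2^2$. ∎

In particular $H_s(1)=V_s:=e^{-\alpha s}|X_s|$ and $\mathbb EV_\infty=|\nu|$. We work on the event $\mathcal S=\{V_\infty>0\}$. For constant $\beta$ this is the event of non-extinction.

We write $Y_t\Rightarrow G$ if
$$
\mathbb E[\xi g(Y_t)]\to\mathbb E\xi\cdot\mathbb Eg(G)
$$
for every bounded continuous $g$ and every bounded random variable $\xi$ vanishing off $\mathcal S$. This means convergence in law conditionally on $\mathcal S$, to a limit independent of $V_\infty$ and of all the variables $H_\infty(g)$.

## 3. Results

### 3.1. The central limit theorem

For $f\in L^2$ and $t\geq2$ put
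$$
f_t^-=1_{[0,\,\alpha/2-1/t)}(A)f,\qquad f_t^+=f-f_t^- .
$$
The *memory term* and the *noise* are
$$
\mathcal H_t(f)=H_\infty(T_tf_t^-),\qquad N_t(f)=\langle X_t,f\rangle-\mathcal H_t(f).
$$
By Facts 1 and 2,
$$
N_t(f)=\langle X_1,T_{t-1}f_t^+\rangle+\int_1^tT_{t-s}f_t^+\,dM_s-\int_t^\infty T_{t-s}f_t^-\,dM_s. \tag{3.1}
$$
The bracket of these integrals is
$$
B_t(f)=\int_1^t\langle X_s,2\beta(T_{t-s}f_t^+)^2\rangle ds+\int_t^\infty\langle X_s,2\beta(T_{t-s}f_t^-)^2\rangle ds .
$$
Finally, let
$$
v_f(t)=\int\frac{1-e^{-|2\lambda-\alpha|t}}{|2\lambda-\alpha|}\,\rho_f(d\lambda)\le t\|f\|_2^2,
$$
where the integrand equals $t$ at $\lambda=\alpha/2$.

**Theorem 3.** *For every $\alpha>0$ and every $f\in\mathcal C$,*
$$
\frac{\langle X_t,f\rangle-\mathcal H_t(f)}{\sqrt{B_t(f)}}\Rightarrow\mathcal N(0,1). \tag{3.2}
$$
*Moreover, $e^{-\alpha t}B_t(f)$ is bounded away from zero in probability on $\mathcal S$, and its mean is $O(v_f(t))$. The same holds for every $f\in L^2$ such that*
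$$
\int\Big(\log_+\frac1{|2\lambda-\alpha|}\Big)^2\rho_f(d\lambda)<\infty. \tag{3.3}
$$
*For a given $f\in L^2$, the set of $\alpha$ violating (3.3) has Hausdorff dimension zero.*

The proof is in Section 5.

### 3.2. Normalization

Define
$$
r(u)=\begin{cases}e^{-u(A-\alpha/2)}1_{[\alpha/2,\infty)}(A)f,&u\ge0,\\ -e^{-u(A-\alpha/2)}1_{[0,\alpha/2)}(A)f,&u<0,\end{cases}
\qquad w_f(t)=\int_{-t}^t\varphi\big(2\beta\, r(u)^2\big)\,du .
$$
For constant $\beta$ we have $w_f=2\beta v_f$.

**Theorem 4.** *Let $f\in L^2$ and assume one of the following.*

*(a) $v_f$ is bounded.*

*(b) $\rho_f(\{\alpha/2\})>0$.*

*(c) $\alpha=2\gamma$, $\inf\beta>0$, and $f\in L^p$ for some $p>2$.*

*(d) $\gamma>0$, $\inf\beta>0$, $f\in L^p$ for some $p>2$, and $v_f(2t)/v_f(t)\to1$.*

*Then $w_f\asymp v_f$, the ratio $B_t(f)/(|X_t|w_f(t))$ tends to $1$ in probability on $\mathcal S$, and*
$$
\frac{N_t(f)}{\sqrt{|X_t|\,w_f(t)}}\Rightarrow\mathcal N(0,1).
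$$

**Corollary 5.** *Let $\beta$ be constant.*

*(i) If $\sigma_f^2=2\beta\int|2\lambda-\alpha|^{-1}\rho_f(d\lambda)$ is finite, then $N_t(f)/\sqrt{|X_t|}\Rightarrow\mathcal N(0,\sigma_f^2)$. If it is infinite and $f\in\mathcal C$, then $|N_t(f)|/\sqrt{|X_t|}\to\infty$ in probability on $\mathcal S$.*

*(ii) Let $\gamma>0$ and $f\in L^p$ with $p>2$. Condition (d) holds whenever the limit*
$$
\rho'=\lim_{\delta\downarrow0}\frac{\rho_f([\alpha/2-\delta,\alpha/2+\delta])}{2\delta}
$$
*exists and is finite, hence for Lebesgue almost every $\alpha$. If in addition $\rho'>0$, then*
$$
\frac{N_t(f)}{\sqrt{|X_t|\log t}}\Rightarrow\mathcal N(0,2\beta\rho').
$$

These statements are proved in Section 6.

### 3.3. Fast growth

If $\alpha\le2\gamma$, then $\mathcal H_t(\tilde f)=0$, and the theorems above describe $\langle X_t,f\rangle-|X_t|\varphi(f)$ itself. The next result shows that this threshold is sharp.

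**Theorem 6.** *For every $\alpha>0$ and $f\in\mathcal C$,*
$$
\frac1t\log|\langle X_t,f\rangle|\to\max\{\alpha/2,\ \alpha-\gamma_f\}\qquad\text{in probability on }\mathcal S .
$$

The proof is in Section 7. Since $\mathcal C$ is dense in $L^2$, the infimum of $\gamma_{\tilde f}$ over non-constant $f\in\mathcal C$ equals $\gamma$. Hence all these fluctuations have exponent $\alpha/2$ if and only if $\alpha\le2\gamma$.

**Example 7.** Let the motion be Brownian motion with drift $-\mu<0$ on $[0,\infty)$, reflected at $0$. Then $\varphi(dx)=2\mu e^{-2\mu x}dx$ and the spectrum of $A$ is $\{0\}\cup[\mu^2/2,\infty)$. Let $\beta$ be constant, let $f$ be bounded, and let $f$ and $\nu$ have compact supports. Put
$$
\phi_k(x)=e^{\mu x}\Big(\cos kx-\frac\mu k\sin kx\Big),\qquad\phi_0(x)=e^{\mu x}(1-\mu x),\qquad\hat f(k)=\varphi(f\phi_k).
$$
If $\alpha\le\mu^2$, then $\langle X_t,\tilde f\rangle/\sqrt{|X_t|}$ has a non-degenerate normal limit. So no extra factor appears at the critical rate.

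If $\alpha>\mu^2$, then
$$
t^{3/2}e^{-(\alpha-\mu^2/2)t}\langle X_t,\tilde f\rangle\to\frac{\hat f(0)}{\sqrt{2\pi}\,\mu^3}\Big(\langle\nu,\phi_0\rangle+\int_0^\infty e^{-(\alpha-\mu^2/2)s}\phi_0\,dM_s\Big)\quad\text{in }L^2(\mathbb P). \tag{3.4}
$$
Moreover, with $k=\sqrt{\alpha-\mu^2}$,
$$
\frac{N_t(f)}{\sqrt{|X_t|\log t}}\Rightarrow\mathcal N\Big(0,\frac{2\beta k\hat f(k)^2}{\pi\mu\alpha}\Big)
$$
whenever $\hat f(k)\ne0$. This excludes only a discrete set of $\alpha$. The details are in the Appendix.

### 3.4. Discussion and remarks

**Remark 8.** If the spectrum is discrete and $f_\lambda$ are the eigencomponents of $f$, then for large $t$
$$
\mathcal H_t(f)=\sum_{\lambda<\alpha/2}e^{(\alpha-\lambda)t}H_\infty(f_\lambda).
$$
Either (a) or (b) holds, and Theorem 4 takes the form known from [13, 15].

For constant $\beta$, Corollary 5(i) and the Cramér-Wold device give a Gaussian field with covariance $2\beta(f,|2A-\alpha|^{-1}g)$. Since $(1,\tilde f)=0$, it makes the fluctuations of the total mass independent of the spatial ones. The condition $\sigma_f^2<\infty$ plays the role of the $H_{-1}$ condition of Kipnis and Varadhan [11], with the singularity moved from $0$ to $\alpha/2$.

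**Remark 9.** The logarithm is not caused by our choice of memory term. If $\beta$ is constant and $\nu=\varphi$, then for every slow $g$,
$$
\operatorname{Var}\big(\langle X_t,f\rangle-H_\infty(g)\big)\ge2\beta e^{\alpha t}v_f(t), \tag{3.5}
$$
as shown in the Appendix. Up to a constant, $\mathcal H_t(f)$ is thus the best centering of this form in mean square.

**Remark 10.** We make no claim about non-reversible motions or branching mechanisms with jumps. Outside cases (a)-(d), Theorem 3 gives normality, but we do not identify a simpler equivalent of $B_t(f)$.

## 4. Proof preliminaries

### 4.1. Law of large numbers

Put
$$
\mathcal E_s(h)=\mathbb E\big|e^{-\alpha s}\langle X_s,h\rangle-\varphi(h)V_\infty\big| .
$$
By (2.1), $\mathcal E_s(h)\lesssim\|h\|_1$ for $s\geq1$. The constants in this subsection do not depend on $h$.

**Fact 11.** *Let $s\ge2$.*

*(i) $\mathcal E_s(h)\to0$ as $s\to\infty$ for each $h\in L^1$.*

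*(ii) For each compact $K$ there is a function $\varepsilon_K(s)\downarrow0$ such that $\mathcal E_s(h)\le\varepsilon_K(s)\|h\|_1+Ce^{-\alpha s/4}\|h\|_2$ whenever $h$ vanishes off $K$.*

*(iii) If $\gamma>0$ and $q>1$, there is $c>0$ such that $\mathcal E_s(h)\lesssim e^{-cs}\|h\|_q$.*

*Proof.* For $h\in L^2$, formula (2.2) gives
$$
e^{-\alpha s}\langle X_s,\tilde h\rangle=e^{-\alpha}\langle X_1,P_{s-1}\tilde h\rangle+\int_1^se^{-\alpha r}P_{s-r}\tilde h\,dM_r .
$$
Split the integral at $s/2$ and use (2.1), (2.3) and $\mathbb E(V_\infty-V_s)^2\lesssim e^{-\alpha s}$. This yields
$$
\mathcal E_s(h)\lesssim\|P_{s/2}\tilde h\|_2+e^{-\alpha s/4}\|h\|_2. \tag{4.1}
$$
Claim (i) follows from (A1) and the density of $L^2$ in $L^1$.

For (ii), symmetry gives $P_1h=\int h(x)p(x,\cdot)\varphi(dx)$. Hence
$$
\|P_{s/2}\tilde h\|_2\le\|h\|_1\sup_{x\in K}\|P_{s/2-1}p(x,\cdot)-1\|_2 .
$$
The supremum decreases to zero by (A1), since $\{p(x,\cdot):x\in K\}$ is compact in $L^2$.

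For (iii), let $\|h\|_q=1$ and $c'=\min(\gamma/2,\alpha/4)$. Split $h$ at the level $R=e^{c's/2}$. The part above this level has $L^1$ norm at most $R^{1-q}$. By (4.1), the remaining part contributes at most $Ce^{-c's}R$. ∎

### 4.2. Small integrands

The following lemma needs no information on the size or the concentration of the bracket.

**Lemma 12.** *Let $m\geq1$, and let $y$ be a bounded Borel integrand which vanishes for $s\le m$ and has $\|y\|_*<\infty$. For all $\theta\in\mathbb R$ and $\kappa\ge0$,*
$$
\Big|\mathbb E\Big[e^{-\kappa[y]}\big(e^{i\theta I(y)}-e^{-\theta^2[y]/2}\big)\,\Big|\,\mathcal F_m\Big]\Big|\le|\theta|\,\|\beta\|_\infty\int_m^\infty\sup_x|y_s(x)|\,ds .
$$

*Proof.* By (2.3) we may assume that $y_s=0$ for $s>\tau$, with $\tau$ finite. Put $c=\kappa+\theta^2/2$. The log-Laplace equation for weighted occupation times,
$$
u_s=\int_s^\tau T_{r-s}q_r\,dr,\qquad q_r=2c\beta y_r^2-\beta u_r^2,
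$$
has a bounded nonnegative solution on $[m,\tau]$; see [6] or [12, Section 5.3]. By (2.2) and the stochastic Fubini theorem,
$$
\int_m^\tau\langle X_r,q_r\rangle dr=\langle X_m,u_m\rangle+\int_m^\tau u_r\,dM_r .
$$
Conditioning on $\mathcal F_s$ shows that $\langle X_s,u_s\rangle$ has the continuous version
$$
U_s=\langle X_m,u_m\rangle-\int_m^s\langle X_r,q_r\rangle dr+\int_m^su_r\,dM_r\ \ge 0,\qquad U_\tau=0 .
$$
Let $I_s$ and $[y]_s$ be the integral and its bracket up to time $s$, and put
$$
Z_s=\exp(i\theta I_s-\kappa[y]_s-U_s).
$$
By Itô's formula, the drift of $Z$ is
$$
Z_s\big\langle X_s,\ q_s-2\kappa\beta y_s^2+\beta(i\theta y_s-u_s)^2\big\rangle ds=-2i\theta Z_s\langle X_s,\beta y_su_s\rangle ds .
$$
Since $|Z_s|\le e^{-U_s}$ and $2xe^{-x}\le1$, the modulus of the drift is at most $|\theta|\|\beta\|_\infty\sup_x|y_s(x)|\,ds$. The remaining part of $Z$ is a true martingale, because $Z$, $y$ and $u$ are bounded. Thus
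$$
\big|\mathbb E[e^{i\theta I(y)-\kappa[y]}\mid\mathcal F_m]-e^{-U_m}\big|
$$
is bounded as claimed. The same computation with $(\theta,\kappa)$ replaced by $(0,c)$ uses the same $u$ and has no drift. It gives $e^{-U_m}=\mathbb E[e^{-c[y]}\mid\mathcal F_m]$. ∎

The bound is uniform in $\kappa$. This lets us divide by the bracket even when it is not tight on any single scale. Below, $G$ is a standard normal variable independent of everything else.

**Lemma 13.** *Let $g\in C_c(\mathbb R)$. Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to $0$ near zero and to $1$ near infinity. For each $\varepsilon>0$ there is $\delta>0$ with the following property. If random variables $Z$, $Q\ge0$ and $\xi$, with $|\xi|\le1$, satisfy*
$$
\big|\mathbb E\big[\xi e^{-\kappa Q}(e^{i\theta Z}-e^{-\theta^2Q/2})\big]\big|\le\delta|\theta|\qquad\text{for all }\theta\in\mathbb R,\ \kappa\ge0, \tag{4.2}
$$
*then $\big|\mathbb E\big[\xi\chi(Q)\big(g(Z/\sqrt Q)-\mathbb Eg(G)\big)\big]\big|\le\varepsilon$.*

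*Proof.* Put
$$
\Psi(z,q)=g(z/\sqrt q)\big(\chi(q)-\chi(q/4)\big),\qquad\omega(q)=e^{-q}(1-e^{-q}).
$$
For a function $\Phi$ of two variables, let
$$
\Delta_k(\Phi)=\mathbb E\,\xi\big[\Phi(2^{-k}Z,4^{-k}Q)-\Phi(2^{-k}\sqrt Q\,G,4^{-k}Q)\big].
$$
By telescoping, the quantity to be estimated is $\sum_{k\ge0}\Delta_k(\Psi)$.

The function $\Psi/\omega$ is continuous and compactly supported in $\mathbb R\times[0,\infty)$. Approximate it uniformly by the Stone-Weierstrass theorem, and multiply by $\omega$. For any $\varepsilon'>0$ this gives a finite sum
$$
\Psi'(z,q)=\sum_ja_j(z)e^{-\kappa_jq},
$$
with Schwartz functions $a_j$ and $\kappa_j>0$, such that $|\Psi-\Psi'|\le\varepsilon'\omega(q)$.

Since $\sup_q\sum_k\omega(4^{-k}q)<\infty$, we have $\sum_k|\Delta_k(\Psi-\Psi')|\le C\varepsilon'$. Fourier inversion of the $a_j$ and (4.2) give $|\Delta_k(\Psi')|\le C(\varepsilon')\delta2^{-k}$. It remains to choose $\varepsilon'$ and then $\delta$. ∎

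### 4.3. Spectral estimates

Fix $f\in L^2$. Write $\rho=\rho_f$, $v=v_f$ and $b=\lambda-\alpha/2$, and put
$$
F(u)=\int e^{-u|b|}d\rho,\qquad F^-(u)=\int_{b<0}e^{-u|b|}d\rho .
$$
Then
$$
v(t)=\int_0^tF(2u)\,du=\int_{-t}^t\|r(u)\|_2^2\,du .
$$
Define
$$
r_t(u)=\begin{cases}e^{-u(A-\alpha/2)}f_t^+,&0\le u\le t,\\-e^{-u(A-\alpha/2)}f_t^-,&u<0,\end{cases}\qquad y_s=e^{-\alpha s/2}r_t(t-s).
$$
We suppress the dependence of $y$ on $t$. In this notation, (3.1) becomes
$$
e^{-\alpha t/2}N_t(f)=\langle X_1,y_1\rangle+I(y),\qquad Q_t:=e^{-\alpha t}B_t(f)=[y]. \tag{4.3}
$$
The letter $U$ will range over $1,2,4,\dots$. Let
$$
\Gamma_{t,U}=\max\{r_t(n)^2:\ n\in\mathbb Z,\ U\le|n|<2U,\ n\le t\}.
$$

**Fact 14.**

*(i) $\|r_t(u)\|_2^2\lesssim F(2|u|)$, and $r_t(u)\to r(u)$ in $L^2$ for each fixed $u$.*

*(ii) $\varphi(\Gamma_{t,U})\lesssim e^{-U/(2t)}F(U/2)$.*

*(iii) $\int_{-\infty}^t\|r_t(u)-r(u)1_{\{|u|\le t\}}\|_2^2\,du\lesssim tF^-(t)$.*

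*Proof.* Claim (i) follows from the spectral theorem, since $e^{u|b|}\le e$ when $-1/t\le b<0$ and $u\le t$.

For (ii), treat positive and negative $n$ separately. Within the block, the spectral multipliers of $r_t(n)$ and of $U(r_t(n+1)-r_t(n))$ are bounded by $Ce^{-U|b|/2}$. When $nb\ge0$, this follows from $U|b|e^{-U|b|}\le2e^{-U|b|/2}$. Otherwise $-1/t\le b<0$ and $U\le n\le t$, and the bound is immediate.

Now bound the maximum of $|r_t(n)|$ by its first term plus the sum of the increments. This gives $\varphi(\Gamma_{t,U})\lesssim\int e^{-U|b|}d\rho$, which proves (ii) for $U\le t$. For $U>t$ only negative $n$ occur, so the integral is restricted to $|b|>1/t$. There $e^{-U|b|}\le e^{-U/(2t)}e^{-U|b|/2}$.

For (iii), when $|u|\le t$ the difference $r_t(u)-r(u)$ has multiplier $e^{-ub}1_{\{-1/t\le b<0\}}$. Its squared norm is at most $e^3F^-(t)$. The range $u<-t$ contributes
$$
\int_{b<-1/t}\frac{e^{-2t|b|}}{2|b|}\,d\rho\le tF^-(t).\qquad ∎
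$$

## 5. Proof of Theorem 3

We compare all errors with a deterministic scale $\Lambda_t\ge1$, subject to two conditions.

**(B1)** There are numbers $c_U$ with $\sum_Uc_U(1+\log U)<\infty$ such that $e^{-U/(2t)}F(U/2)\le c_U\Lambda_t$ for all $t\ge2$ and all $U$.

**(B2)** $\lim_{c\downarrow0}\limsup_{t\to\infty}\mathbb P(\mathcal S\cap\{Q_t<c\Lambda_t^2\})=0$.

**Lemma 15.** *If (B1) and (B2) hold, then (3.2) holds.*

*Proof.* **Step 1: splitting the integrand.** Fix $m\ge1$ and a power of two $J$, and let $t$ be large. Put $s_n=t-n$ for $n\in\mathbb Z$, and consider those $n$ for which $s_n-1\ge m$. The intervals $(s_n-1,s_n]$ cover $(m',\infty)$ for some $m'\in[m,m+1)$. On the $n$th interval,
$$
y_s=T_{s_n-s}z_n,\qquad z_n=e^{-\alpha s_n/2}r_t(n).
$$
We choose Borel versions of $z_n$ and split $z_n=z_n^{\rm lo}+z_n^{\rm mid}+z_n^{\rm hi}$ according to its size.

- For $U\le|n|<2U$ with $U\ge J$, the three pieces are the restrictions of $z_n$ to $\{|z_n|\le U^{-2}\}$, $\{U^{-2}<|z_n|\le1\}$ and $\{|z_n|>1\}$.
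- For $|n|<J$, we put $z_n^{\rm lo}=z_n1_{\{|z_n|\le J^{-2}\}}$, $z_n^{\rm mid}=z_n-z_n^{\rm lo}$ and $z_n^{\rm hi}=0$.

Applying $T_{s_n-s}$ to each piece gives
$$
y=y1_{\{s\le m'\}}+y^{\rm lo}+y^{\rm mid}+y^{\rm hi}.
$$
All four terms have finite $\|\cdot\|_*$ norm. The low part satisfies
$$
\int\sup_x|y_s^{\rm lo}(x)|\,ds\le e^\alpha\Big(2J\cdot J^{-2}+\sum_{U\ge J}2U\cdot U^{-2}\Big)\le\frac{6e^\alpha}J. \tag{5.1}
$$

**Step 2: the other parts are negligible.** Put $\varepsilon_J=\sum_{U\ge J}c_U(1+\log U)$, so that $\varepsilon_J\to0$. For any number $\Gamma\ge0$, summing geometric series gives
$$
\sum_n e^{\alpha s_n/2}\sqrt\Gamma\,1_{\{e^{\alpha s_n}<\Gamma\}}\lesssim\Gamma,\qquad\sum_n\min(\Gamma,e^{\alpha s_n})1_{\{e^{\alpha s_n}<\Gamma U^4\}}\lesssim\Gamma(1+\log U). \tag{5.2}
$$
We apply these bounds on each block, pointwise in $x$, with $\Gamma=\Gamma_{t,U}(x)$. Their point is that a block of length $U$ costs only a factor $\log U$.

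*The middle part.* By the second bound in (5.2), Fact 14(ii) and (B1),
$$
\|y^{\rm mid}\|_*^2\lesssim\sum_ne^{\alpha s_n}\|z_n^{\rm mid}\|_2^2\lesssim\varepsilon_J\Lambda_t+\sum_{|n|<J}\varphi\Big(r_t(n)^2\,1_{\{|r_t(n)|>J^{-2}e^{\alpha s_n/2}\}}\Big).
$$
The last sum tends to zero as $t\to\infty$, because each $r_t(n)$ converges in $L^2$. By (2.3), this controls both $I(y^{\rm mid})$ and $[y^{\rm mid}]$.

*The high part.* By (2.2), the integral of $y^{\rm hi}$ over the $n$th interval equals
$$
\langle X_{s_n},z_n^{\rm hi}\rangle-\langle X_{s_n-1},T_1z_n^{\rm hi}\rangle .
$$
Hence (2.1) and the first bound in (5.2) give
$$
\mathbb E|I(y^{\rm hi})|\lesssim\sum_ne^{\alpha s_n}\|z_n^{\rm hi}\|_1\lesssim\sum_{U\ge J}\varphi(\Gamma_{t,U})\lesssim\varepsilon_J\Lambda_t .
$$
To control its bracket, stop the continuous martingale when its modulus reaches $a$. The probability of stopping is at most $\mathbb E|I(y^{\rm hi})|/a$. The stopped bracket has mean at most $a\,\mathbb E|I(y^{\rm hi})|$. Therefore
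$$
\mathbb P([y^{\rm hi}]>a^2)\le\frac{2\,\mathbb E|I(y^{\rm hi})|}a .
$$

*The initial part.* Taking $U\in(t/2,t]$ in (B1) shows that $F(t)=o(\Lambda_t)$. By Fact 14(i),
$$
\mathbb E|\langle X_1,y_1\rangle|+\|y1_{\{s\le m'\}}\|_*\lesssim\sqrt{mF(t)}=o(\Lambda_t).
$$

Set $Z=I(y^{\rm lo})/\Lambda_t$ and $Q=[y^{\rm lo}]/\Lambda_t^2$. The map $y\mapsto\sqrt{[y]}$ is a seminorm and $\Lambda_t\ge1$. So for every $\eta>0$ the estimates above give
$$
\lim_{J\to\infty}\limsup_{t\to\infty}\mathbb P\bigg(\Big|\frac{e^{-\alpha t/2}N_t(f)}{\Lambda_t}-Z\Big|+\Big|\frac{\sqrt{Q_t}}{\Lambda_t}-\sqrt Q\Big|>\eta\bigg)=0. \tag{5.3}
$$

**Step 3: conclusion.** Let $g\in C_c(\mathbb R)$ and $\varepsilon>0$. Let $\xi$ be an $\mathcal F_\infty$-measurable variable with $|\xi|\le1$ which vanishes off $\mathcal S$.

Choose $m$ so that $\xi_m=\mathbb E[\xi|\mathcal F_m]$ satisfies $\mathbb E|\xi-\xi_m|\le\varepsilon$. By (B2), choose $c>0$ with
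$$
\limsup_t\mathbb P(\mathcal S\cap\{Q_t<4c\Lambda_t^2\})\le\varepsilon .
$$
Take $\chi$ as in Lemma 13, equal to $1$ on $[c,\infty)$. By (5.1) and Lemma 12, the triple $(Z,Q,\xi_m)$ satisfies (4.2) with $\delta=6e^\alpha\|\beta\|_\infty/J$. For large $J$, Lemma 13 therefore gives
$$
\big|\mathbb E\big[\xi\chi(Q)\big(g(Z/\sqrt Q)-\mathbb Eg(G)\big)\big]\big|\le(1+2\|g\|_\infty)\varepsilon .
$$
Suppose that $Q_t\ge4c\Lambda_t^2$ and that the event in (5.3) does not occur. If $\eta$ is small, then $\chi(Q)=1$ and
$$
\frac{N_t(f)}{\sqrt{B_t(f)}}=\big(1+O(\eta/\sqrt c)\big)\frac Z{\sqrt Q}+O(\eta/\sqrt c).
$$
Since $g\in C_c$, its values at the two ratios then differ by at most $\varepsilon$, once $\eta$ is small enough. Taking $J$ large, we obtain
$$
\limsup_t\big|\mathbb E\big[\xi\big(g(N_t(f)/\sqrt{B_t(f)})-\mathbb Eg(G)\big)\big]\big|\le C(g)\,\varepsilon .
$$
The limit law has total mass one, so the convergence extends from $C_c$ to bounded continuous functions. ∎

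We now choose the scale
$$
\Lambda_t^2=1+\int_0^{t/2}F(u)^2du. \tag{5.4}
$$
Since $F$ decreases, $F(U/2)^2\min(U,t)\le2\Lambda_t^2$. Hence (B1) holds with $c_U=CU^{-1/2}$, for every $f\in L^2$. Also $F\le\|f\|_2^2$, and so
$$
\Lambda_t^2\lesssim v(t). \tag{5.5}
$$

**Fact 16.** *For every $f\in L^2$, condition (B2) holds with $\Lambda_t=1$. For $f\in\mathcal C$ it holds with the scale (5.4).*

*Proof.* Choose a compact $K$ with $\|1_Kf\|_1>0$. If $f=f_0+c_0\in\mathcal C$, let $K$ also contain the support of $f_0$. Put
$$
h_u=1_K|r_t(u)|,\qquad a(u)=\varphi(h_u),\qquad S_t=\int_{-t/2}^{t/2}a(u)^2du .
$$
As $u\downarrow0$, we have $r_t(u)-r_t(-u)\to f$ in $L^2$, uniformly in $t\geq2$. Thus $a(u)+a(-u)\ge\frac12\|1_Kf\|_1$ for small $u>0$, and $S_t\gtrsim1$.

Now let $f\in\mathcal C$, $t>2/\alpha$ and $0<u\le t/2$. By the spectral theorem,
$$
F(u)\le\big(r_t(u)-r_t(-u),f\big)\le\|f_0\|_\infty\big(a(u)+a(-u)\big)+|c_0\varphi(f)|e^{-\alpha u/2}.
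$$
Squaring and integrating shows that $S_t\gtrsim\Lambda_t^2$ for the scale (5.4).

It remains to compare $Q_t$ with $S_t$. Let $\beta_K=\min_K\beta>0$. From $h_u^2\ge2a(u)h_u-a(u)^2$ we get
$$
Q_t\ge2\beta_K\int_{-t/2}^{t/2}e^{-\alpha(t-u)}\big\langle X_{t-u},\,2a(u)h_u-a(u)^2\big\rangle\,du .
$$
We have $\|h_u\|_2\lesssim1$. By Fact 11(i) for the constant function and Fact 11(ii) for $h_u$, the integral equals $V_\infty S_t$ up to an error with mean absolute value
$$
o(S_t)+O(te^{-\alpha t/8})=o(S_t).
$$
Hence $Q_t\ge2\beta_KS_t(V_\infty-o_{\mathbb P}(1))$, which proves both claims. ∎

*Proof of Theorem 3.* For $f\in\mathcal C$, apply Lemma 15 with (5.4) and Fact 16. Under (3.3), take $\Lambda_t=1$ and $c_U=F(U/2)$. Then (B1) holds because
$$
\sum_U(1+\log U)e^{-U|b|/2}\lesssim1+\big(\log_+(1/|b|)\big)^2 .
$$
The lower bound on $Q_t$ is Fact 16. By (2.3) and Fact 14(iii), $\mathbb EQ_t\lesssim v(t)+tF(t)\lesssim v(t)$.

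Finally, if (3.3) fails, then for every $d>0$,
$$
\limsup_{\delta\downarrow0}\delta^{-d}\rho([\alpha/2-\delta,\alpha/2+\delta])=\infty .
$$
For a finite measure, such points form a set of zero $d$-dimensional Hausdorff measure [8, Proposition 4.9]. ∎

## 6. Proof of Theorem 4

Write $w=w_f$. In cases (c) and (d) we may assume $v(t)\to\infty$, since otherwise (a) applies. In case (b), let $f_c=1_{\{\alpha/2\}}(A)f$.

Always $w\lesssim v$. The reverse bound is clear when $\inf\beta>0$. In case (a) it holds because $w$ is positive and increasing. In case (b) it holds because $w(t)\sim t\varphi(2\beta f_c^2)$.

We will prove that
$$
\mathbb E|Q_t-V_\infty w(t)|=o(v(t)). \tag{6.1}
$$
This identifies the bracket. By (5.5), it also gives (B2) for the scale (5.4), and Lemma 15 then completes the proof.

First, $tF^-(t)=o(v(t))$ in every case:

- In (a) and (d), $tF(t)/4\le v(t/2)-v(t/4)=o(v(t))$.
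- In (b), $F^-(t)\to0$ and $v(t)\asymp t$.
- In (c), $F^-(t)=\varphi(f)^2e^{-\alpha t/2}$.

By Fact 14(iii), (2.1) and the Cauchy-Schwarz inequality, (6.1) now reduces to the following task. For each $\varepsilon\in(0,1/2)$, find functions $\hat r(u)$, depending on $t$ and vanishing outside $-t\le u\le(1-\varepsilon)t$, such that
$$
\int_{-t}^t\|r(u)-\hat r(u)\|_2^2\,du\le(C\varepsilon+o(1))v(t),\qquad\int\mathcal E_{t-u}\big(\beta\hat r(u)^2\big)\,du=o(v(t)). \tag{6.2}
$$
Indeed, (6.2) bounds the left side of (6.1) by $(C\sqrt\varepsilon+o(1))v(t)$.

**Case (a).** Take $\hat r(u)=r(u)1_{\{|u|\le J\}}$ with $J$ large. Use Fact 11(i) and dominated convergence.

**Case (b).** Take $\hat r(u)=f_c$ for $0\le u\le(1-\varepsilon)t$. The first integral in (6.2) equals
$$
\int_0^t(F(2u)-F(\infty))\,du+\varepsilon t\|f_c\|_2^2 ,
$$
which is at most $(\varepsilon+o(1))v(t)$. The second is $o(t)$ by Fact 11(i).

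**Case (c).** Put $R=e^\gamma P_1$. On centered functions its spectrum lies in $[0,1]$. For $u=k+\vartheta$ with $k\in\mathbb N\cup\{0\}$ and $0\le\vartheta<1$, we have $r(u)=R^kr(\vartheta)$, where $r(\vartheta)=e^{\gamma\vartheta}P_\vartheta\tilde f$.

Let $\mathsf T_j$ be the Chebyshev polynomials and let $W_k$ be a simple random walk after $k$ steps. Carne's identity is $x^k=\mathbb E\,\mathsf T_{|W_k|}(x)$; it follows by expanding $(\cos\theta)^k$. For $0\le u\le(1-\varepsilon)t$ put
$$
\hat r(u)=\sum_{j\le t^{2/3}}\mathbb P(|W_k|=j)\,\mathsf T_j(R)\,r(\vartheta).
$$
Since $|\mathsf T_j|\le1$ on $[0,1]$, Hoeffding's inequality gives $\|r(u)-\hat r(u)\|_2\lesssim e^{-t^{1/3}/2}$. The omitted range $u>(1-\varepsilon)t$ contributes at most $\varepsilon v(t)$, by monotonicity of $\|r(u)\|_2$. The range $u<0$ contributes $O(1)$.

The Chebyshev recursion gives $\|\mathsf T_j(R)\|_{p\to p}\le(3e^\gamma)^j$. Fact 11(iii) with $q=p/2$ therefore bounds the second integrand in (6.2) by $Ce^{-c\varepsilon t+Ct^{2/3}}$.

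**Case (d).** Put $x_0=e^{-\alpha/2}$. For $|u|\ge1$ we have $r(u)=m_u(P_1)f$, where
$$
m_u(x)=(x/x_0)^u1_{(0,x_0]}(x)\quad(u\ge1),\qquad m_u(x)=-(x/x_0)^u1_{(x_0,2]}(x)\quad(u\le-1).
$$
These functions are bounded by $1$ and are continuous except at $x_0$ and $2$. The inequality $k\sigma^{k-1}(1-\sigma)\le1$, valid for $k\ge1$ and $0\le\sigma\le1$, gives $|m_u'(x)|\le1/|x-x_0|$ almost everywhere. Hence, uniformly in $u$,
$$
|m_u(x)-m_u(x-z)|\lesssim\min\{1,|z|/|x-x_0|\},\qquad x\in[0,1],\ z\in\mathbb R .
$$
Let $\psi$ be a real Schwartz function with integral one whose Fourier transform is supported in $[-1,1]$. For $n\ge1$, let $m_{u,n}$ be the convolution of $m_u$ with $n\psi(n\,\cdot)$. On $[0,1]$,
$$
|m_u(x)-m_{u,n}(x)|\lesssim\min\{1,1/(n|x-x_0|)\}.
$$
Since $|e^{-\lambda}-x_0|\gtrsim\min(|b|,1)$, it follows that
$$
\|r(u)-m_{u,n}(P_1)f\|_2^2\lesssim\int\min\Big\{1,\frac1{n\min(|b|,1)}\Big\}d\rho\lesssim\frac{v(n)}n. \tag{6.3}
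$$
The Fourier transform of $m_{u,n}$ is uniformly bounded and supported in $[-n,n]$. Also $\|e^{i\tau P_1}\|_{p\to p}\le e^{|\tau|}$, because $P_1$ is a contraction of $L^p$. Fourier inversion gives
$$
\|m_{u,n}(P_1)f\|_p\lesssim ne^n. \tag{6.4}
$$
Let $c$ be the constant of Fact 11(iii) for $q=p/2$, and take $n=t\min(1/2,c/8)$. Put $\hat r(u)=m_{u,n}(P_1)f$ for $1\le|u|\le\varepsilon n$, and $\hat r(u)=0$ otherwise.

By (6.3), the first integral in (6.2) is at most
$$
C\varepsilon v(t)+v(t)-v(\varepsilon n)+O(1).
$$
Here $v(t)-v(\varepsilon n)=o(v(t))$ by (d). By (6.4), the second integrand is $O(t^2e^{-ct/4})$. This proves (6.2) and the theorem. ∎

*Proof of Corollary 5.* The first claim of (i) is case (a). For the second, restrict the integral defining $Q_t$ to $|t-s|\le J$. By Facts 11(i) and 14(i), it converges in $L^1$ to $2\beta V_\infty v(J)$. Letting $J\to\infty$ shows that $Q_t\to\infty$ in probability on $\mathcal S$, and Theorem 3 applies.

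In (ii) we have $\rho(|b|\le\delta)\lesssim\delta$, so by dominated convergence
$$
uF(u)=\int_0^\infty e^{-x}\,u\,\rho(|b|\le x/u)\,dx\to2\rho' .
$$
Hence $v'(t)=(\rho'+o(1))/t$. This gives $v(t)=(\rho'+o(1))\log t$ and $v(2t)-v(t)\to\rho'\log2$. Since $v$ is positive and increasing, (d) follows both for $\rho'>0$ and for $\rho'=0$. ∎

## 7. Proof of Theorem 6

If $\gamma_f\ge\alpha/2$, then $\mathcal H_t(f)=0$, and the claim follows from Theorem 3 and $v_f(t)\lesssim t$. If $\varphi(f)\ne0$, it follows from Fact 11(i). So assume that $\varphi(f)=0$ and $\gamma_f<\alpha/2$, and put $\ell(u)=e^{(\alpha-\gamma_f)u}$. Then
$$
\|T_uf\|_2\lesssim\ell(u),\qquad\int_0^ue^{\alpha r}\ell(u-r)^2dr\lesssim\ell(u)^2. \tag{7.1}
$$
By (2.1)-(2.3), $\mathbb E|\langle X_t,f\rangle|\lesssim\ell(t)$. This gives the upper bound.

For the lower bound, fix $\varepsilon\in(0,1)$ and put $s=\varepsilon t$, $u=t-s$ and $n=\lceil e^{\alpha s}\rceil$. By the branching property, conditionally on $\mathcal F_s$, the variable $\langle X_t,f\rangle$ has the law of a sum of $n$ independent copies of $\zeta=\langle X'_u,f\rangle$. Here $X'$ is the superprocess started from $X_s/n$.

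Write $\mathbb P'$ and $\mathbb E'$ for the conditional law and expectation, and let $\zeta'$ be a conditionally independent copy of $\zeta$. The variable $\zeta-\mathbb E'\zeta$ is the terminal value of a continuous martingale with bracket
$$
D=\int_0^u\langle X'_r,2\beta(T_{u-r}f)^2\rangle dr .
$$
By (2.1) and (7.1), $\mathbb E\,\mathbb E'D\lesssim\ell(u)^2$. Thus
$$
\big(\mathbb E'|\zeta-\zeta'|^2\big)^{1/2}=O_{\mathbb P}(\ell(u)). \tag{7.2}
$$

We need a matching lower bound for a smaller moment. Let $f=f_0+c_0$, let $K$ be the support of $f_0$, and put $h_r=1_K|T_{u-r}f|$ for $0\le r\le1$. Since $\varphi(f)=0$,
$$
\|f_0\|_\infty\varphi(h_r)\ge(T_{u-r}f,f)=\int e^{(\alpha-\lambda)(u-r)}\rho_f(d\lambda)\ge\ell(u)e^{-o(t)} .
$$
Also $\|h_r\|_2\lesssim\ell(u)$, so Fact 11(ii) gives $\mathcal E_{s+r}(h_r)=o(\varphi(h_r))$ uniformly in $r$. Conditioning on $\mathcal F_s$, we get
$$
Y:=\mathbb E'\int_0^1\langle X'_r,h_r\rangle dr=(V_s+o_{\mathbb P}(1))\int_0^1e^{\alpha r}\varphi(h_r)\,dr .
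$$
On the other hand, the Cauchy-Schwarz inequality gives
$$
\int_0^1\langle X'_r,h_r\rangle dr\lesssim D^{1/2}\Big(\int_0^1|X'_r|\,dr\Big)^{1/2}.
$$
By Hölder's inequality,
$$
Y\lesssim\big(\mathbb E'D^{3/4}\big)^{2/3}\Big(\mathbb E'\Big(\int_0^1|X'_r|\,dr\Big)^{3/2}\Big)^{1/3}.
$$
The last factor is $O_{\mathbb P}(1)$, since $|X_0'|\le V_s$ and $\mathbb E'|X'_r|^2\lesssim V_s+V_s^2$ for $r\le1$. The Burkholder, Doob and Jensen inequalities give $\mathbb E'D^{3/4}\lesssim\mathbb E'|\zeta-\zeta'|^{3/2}$. Hence, with probability tending to one on $\mathcal S$,
$$
\Theta:=\big(\mathbb E'|\zeta-\zeta'|^{3/2}\big)^{2/3}\ge\ell(u)e^{-o(t)} .
$$
By (7.2) and the Paley-Zygmund inequality, again with probability tending to one on $\mathcal S$,
$$
\mathbb P'(|\zeta-\zeta'|\ge\Theta/2)\gtrsim\frac{\Theta^6}{(\mathbb E'|\zeta-\zeta'|^2)^3}\ge e^{-o(t)} .
$$

We now use the Kolmogorov-Rogozin inequality in the form given by Esseen [17]. For independent copies $\zeta_1,\dots,\zeta_n$ of $\zeta$, any $a>0$ and any $x$,
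$$
\mathbb P\Big(\Big|\sum_i\zeta_i-x\Big|\le a\Big)\le C\big(n\,\mathbb P(|\zeta-\zeta'|\ge a)\big)^{-1/2},
$$
where $C$ is an absolute constant. Apply it conditionally on $\mathcal F_s$, with $a=\Theta/2$. Since $n\geq e^{\alpha\varepsilon t}$, we obtain
$$
|\langle X_t,f\rangle|\ge e^{(\alpha-\gamma_f)(1-\varepsilon)t-o(t)}
$$
with probability tending to one on $\mathcal S$. Letting $\varepsilon\downarrow0$ completes the proof. ∎

## Appendix

*Assumptions (A1) and (A2) for diffusions.* Consider a reversible positive recurrent diffusion on a domain, with a locally uniformly elliptic generator and locally Hölder coefficients. Irreducibility and the spectral theorem give (A1).

Let $K$ be a compact set with $\varphi(K)>0$, and let $g\ge0$. The parabolic Harnack inequality gives
$$
\sup_KP_1g\le C_K\inf_KP_2g\le C_K\varphi(g)/\varphi(K).
$$
Thus $p$ exists and is bounded on $K\times E$. The same bound holds locally uniformly in time. The interior Hölder estimate then gives
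$$
|P_1g(x)-P_1g(x')|\le C_K|x-x'|^\kappa\|g\|_1,\qquad x,x'\in K,
$$
for some $\kappa>0$. This implies the continuity in (A2). ∎

*Proof of Example 7.* Assumptions (A1) and (A2) follow from the explicit transition density of reflected Brownian motion with drift. Conjugation by $e^{-\mu x}$ turns $A$ into $\frac12(\mu^2-\partial_x^2)$, with the boundary condition $g'(0)=-\mu g(0)$. The classical eigenfunction expansion of this operator gives
$$
P_u\tilde f(x)=\int_0^\infty e^{-u(\mu^2+k^2)/2}\hat f(k)\phi_k(x)\,m(dk),\qquad m(dk)=\frac{k^2\,dk}{\pi\mu(\mu^2+k^2)} .
$$
The measure $\rho_{\tilde f}$ is the image of $\hat f^2\,dm$ under $k\mapsto(\mu^2+k^2)/2$. The function $\hat f$ is entire, nonzero and bounded on the real line.

For $\alpha\le\mu^2$, the integral in Corollary 5(i) is therefore finite. For $\alpha>\mu^2$, the density at $\alpha/2$ is $k\hat f(k)^2/(\pi\mu\alpha)$, and Corollary 5(ii) applies.

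To prove (3.4), put $\bar\phi(x)=e^{\mu x}(1+\mu x)$, so that $|\phi_k|\le\bar\phi$. The expansion gives
$$
|P_u\tilde f|\lesssim(1+u)^{-3/2}e^{-\mu^2u/2}\bar\phi,\qquad u^{3/2}e^{\mu^2u/2}P_u\tilde f\to\frac{\hat f(0)}{\sqrt{2\pi}\mu^3}\phi_0\quad\text{pointwise.}
$$
Apply (2.2) with $r=0$ and multiply by $t^{3/2}e^{-(\alpha-\mu^2/2)t}$. Since $t\le(1+s)(1+t-s)$, the integrand is dominated by $C(1+s)^{3/2}e^{-(\alpha-\mu^2/2)s}\bar\phi$. By the Itô isometry and dominated convergence, it suffices to check that
$$
\int_0^\infty(1+s)^3e^{-(\alpha-\mu^2)s}\langle\nu,P_s\bar\phi^2\rangle\,ds<\infty .
$$
Let $\theta=2\mu+\varepsilon$ and $\Phi(x)=e^{\theta x}-\theta x$. Then $\Phi'(0)=0$, $L\Phi\le\theta\varepsilon\Phi+\mu\theta$ and $\bar\phi^2\le C_\varepsilon\Phi$. Hence $\langle\nu,P_s\bar\phi^2\rangle\le C_\varepsilon e^{\theta\varepsilon s}$, and a small $\varepsilon$ makes the integral finite. ∎

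*Proof of (3.5).* For $\nu=\varphi$, formulas (2.1) and (2.2) hold from time zero. The variance equals
$$
2\beta\int_0^\infty e^{\alpha s}\|1_{\{s<t\}}T_{t-s}f-T_{-s}g\|_2^2\,ds .
$$
Projecting $g$ onto the cyclic subspace of $f$ can only decrease this expression. So we may take $g=c(A)f$, with $c=0$ on $[\alpha/2,\infty)$, and minimize for each $\lambda$ separately.

For $\lambda\ge\alpha/2$, the contribution is $e^{\alpha t}(1-e^{-(2\lambda-\alpha)t})/(2\lambda-\alpha)$. For $\lambda<\alpha/2$, put $q=e^{-(\alpha-2\lambda)t}$ and $a=e^{(\alpha-\lambda)t}$. The contribution is then
$$
\frac{(a-c)^2(1-q)+c^2q}{\alpha-2\lambda}\ge\frac{a^2q(1-q)}{\alpha-2\lambda}=e^{\alpha t}\frac{1-q}{\alpha-2\lambda}.
$$
Integration against $\rho_f$ gives (3.5). ∎
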